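\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Genericity of Global Rigidity]{Genericity of Global Rigidity in Pseudo-Euclidean and Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Euclidean space, the generic frameworks of a graph are either all globally rigid or all globally flexible. Gortler and Thurston asked whether the same is true in pseudo-Euclidean and hyperbolic spaces. We show that it is false in every pseudo-Euclidean space of indefinite signature, and true in hyperbolic space of every dimension. More generally, among the model spaces of constant curvature and arbitrary signature, it is true exactly for the definite spaces and, up to the sign of the metric, the de Sitter plane.
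\end{abstract}
\maketitle

\section{Introduction}

Global rigidity is a generic property in Euclidean space: one generic globally rigid framework of a graph forces all of its generic frameworks to be globally rigid~\cite{Con05,GHT}. Gortler and Thurston~\cite{GT} proved that the graphs all of whose generic frameworks are globally rigid are the same in Euclidean, complex, pseudo-Euclidean and hyperbolic space. In the last two settings they left open whether any other graph can have \emph{some} generic framework that is globally rigid. They ruled this out for graphs with a generically globally rigid subgraph on at least $d+1$ vertices.

The closest other work that we know of concerns parity. Jackson and Owen~\cite{JO} found a graph with $45$ complex realizations in the plane, and observed that the number of Minkowski realizations can be odd. Dewar, Nixon and Smith~\cite{DNS} recently gave necessary conditions for an odd complex count, and infinitely many planar examples. An odd count does not decide the question, which asks whether the real count can be exactly one.

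We answer the question in all dimensions and signatures. In each indefinite pseudo-Euclidean space we give a graph with both globally rigid and globally flexible generic frameworks. In hyperbolic space we show that no such graph exists, so the subgraph hypothesis of~\cite{GT} can be removed there. We also settle the remaining model spaces of constant curvature, where the de Sitter plane turns out to be the only indefinite space without such a graph.

\section{Initial Definitions}

\begin{definition}
Let $d=r+s\ge1$. The \emph{pseudo-Euclidean space} $\EE^{r,s}$ is $\RR^d$ with a symmetric bilinear form $\langle\cdot,\cdot\rangle$ having $r$ positive and $s$ negative squares. We write $|x|^2=\langle x,x\rangle$ and $\EE^d=\EE^{d,0}$. On $\CC^d$ we use $|x|^2=\sum x_i^2$.

The \emph{pseudo-sphere} $\Sigma^{r,s}=\{x\in\EE^{r+1,s}:|x|^2=1\}$ has dimension $d$, signature $(r,s)$ and curvature $1$. Negating the metric does not affect rigidity, so these spaces also cover curvature $-1$. The \emph{de Sitter plane} is $\Sigma^{1,1}$. \emph{Hyperbolic space} $\HH^d$ is one of the two sheets of $\Sigma^{0,d}$, with $\cosh \operatorname{dist}(x,y)=\langle x,y\rangle$.
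\end{definition}

\begin{definition}
Let $\Gamma$ be a graph with $v$ vertices. A \emph{framework} $\rho$ of $\Gamma$ maps the vertices to one of these $d$-dimensional spaces. Two frameworks are \emph{equivalent} if they give the same value of $|\rho(i)-\rho(j)|^2$ on each edge, and \emph{congruent} if they do so on each pair of vertices. A framework is \emph{globally rigid} if every equivalent framework in the same space is congruent to it, and \emph{globally flexible} otherwise.

A framework is \emph{generic} if its coordinates generate a field of transcendence degree $dv$ over $\QQ$. Every non-empty open set of frameworks contains a generic one.
\end{definition}

\begin{definition}
In a given space, $\Gamma$ is \emph{GGR} if all of its generic frameworks are globally rigid, \emph{GGF} if none are, and \emph{mixed} otherwise. Global rigidity is a \emph{generic property} in the space if no graph is mixed.
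\end{definition}

\begin{definition}
The graph $\Gamma*K_l$ is obtained by adding $l$ vertices, each adjacent to all other vertices. A \emph{vector framework} of $\Gamma$ is a framework of the cone $\Gamma*K_1$ with the new vertex at the origin. It is called generic if its remaining coordinates are algebraically independent.

Two vector frameworks are equivalent iff their Gram matrices agree on the diagonal and on the edges of $\Gamma$. They are congruent iff their Gram matrices are equal.
\end{definition}

\begin{remark}\label{rem:scale}
Rescaling the individual vectors of a vector framework by non-zero scalars does not change the number of congruence classes equivalent to it. A framework in $\Sigma^{r,s}$ is the same thing as a vector framework in $\EE^{r+1,s}$ with unit vectors. Counting transcendence degrees, generic frameworks in $\Sigma^{r,s}$ are exactly the normalizations of generic vector frameworks with positive squared lengths. We pass freely between the two.
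\end{remark}

\section{Genericity of Global Rigidity: Results}

The following classification is our main result.

\begin{theorem}\label{thm:main}
Global rigidity is a generic property in $\EE^{r,s}$ iff $rs=0$. It is a generic property in $\Sigma^{r,s}$ iff $rs=0$ or $r=s=1$. It is a generic property in $\HH^d$ for every $d$.
\end{theorem}

The case of $\EE^{r,s}$ with $rs=0$ is the theorem of~\cite{Con05,GHT}, and the round sphere is treated in~\cite{CW}. All other cases are contained in the next three theorems.

\begin{theorem}\label{thm:plane}
The graph of the cube with one long diagonal added is mixed in $\EE^{1,1}$.
\end{theorem}

\begin{theorem}\label{thm:high}
If $r,s\ge1$ and $d=r+s\ge3$, then $K_{5,5}*K_{d-3}$ is mixed in $\EE^{r,s}$ and in $\Sigma^{r,s}$.
\end{theorem}

\begin{theorem}\label{thm:even}
Consider one of the spaces $\HH^d$, $\Sigma^{d,0}$, $\Sigma^{0,d}$, or $\Sigma^{1,1}$ with $d=2$. If $\Gamma$ is GGR in $\EE^d$, then it is GGR in this space. Otherwise it is GGF in this space, and the number of congruence classes equivalent to any generic framework is even or infinite.
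\end{theorem}

\begin{remark}
Both graphs are familiar. The first is the example with $45$ complex realizations from~\cite{JO,DNS}. Connelly~\cite{Con91} used $K_{5,5}$ to show that Hendrickson's necessary conditions for global rigidity are not sufficient in $\EE^3$. We do not attempt to characterize all mixed graphs.
\end{remark}

We will use three known results on rigidity. Section~\ref{sec:alg} collects the algebraic and topological facts that we need.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{(Gortler and Thurston~\cite{GT})} For any $r+s=d$, a graph is GGR in $\EE^d$ iff it is GGR in $\CC^d$, iff it is GGR in $\EE^{r,s}$.
\item \textup{(Connelly and Whiteley~\cite{CW})} $\Gamma$ is GGR in $\EE^d$ iff $\Gamma*K_1$ is GGR in $\EE^{d+1}$.
\item \textup{(Hendrickson~\cite{Hen})} A graph with $v\ge4$ that is GGR in $\EE^2$ remains generically rigid after the removal of any edge. In particular, it has at least $2v-2$ edges.
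\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:plane}}

We write down the edge equations, choose a degenerate limit in which all real solutions can be listed, and then perturb it.

\subsection{The equations}
The graph has vertices $a$, $b$ and $u_i$ for $i\in\mathbb Z/6$. Its edges are $ab$, the hexagon edges $u_iu_{i+1}$, and the \emph{spokes} $au_i$ ($i$ even) and $bu_i$ ($i$ odd). We use coordinates on $\EE^{1,1}$ in which $|(x,y)|^2=xy$.

Prescribe the squared length $\delta\ne0$ for $ab$, $1/c_i$ for the spoke at $u_i$, and $\lambda_i$ for $u_iu_{i+1}$. After an isometry, a framework with these lengths is \emph{pinned}: $a=(0,0)$ and $b=(1,\delta)$. Write $u_i=a-(t_i,t_i')$ for even $i$ and $u_i=b+(t_i,t_i')$ for odd $i$. The remaining edge conditions are
\[
t_it_i'=1/c_i,\qquad (1+t_i+t_{i+1})(\delta+t_i'+t_{i+1}')=\lambda_i .
\]
Put $\mu_i=\lambda_ic_ic_{i+1}-c_i-c_{i+1}$. Eliminating the $t_i'$, we see that pinned frameworks correspond to the common zeros $t\in\RR^6$, with no coordinate equal to $0$, of
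\[
F_i=c_it_i(t_i+1)+c_{i+1}t_{i+1}(t_{i+1}+1)-\mu_it_it_{i+1}
+\delta c_ic_{i+1}t_it_{i+1}(1+t_i+t_{i+1}).
\]

\begin{definition}
Substitute $c_2=1/\epsilon_2$, $c_5=1/\epsilon_5$ and $\delta=\epsilon_2\epsilon_5\delta'$, and let
\[
\theta=(c_0,c_1,c_3,c_4,\epsilon_2,\epsilon_5,\delta',\mu_0,\dots,\mu_5)\in\RR^{13}.
\]
Let $\mathcal F_\theta$ be the system
\[
F_0=F_3=\epsilon_2F_1=\epsilon_5F_5=F_1-F_2=F_5-F_4=0 .
\]
These six expressions are polynomials in $t$ and $\theta$. Call $\theta$ \emph{proper} if its first seven coordinates are non-zero. Proper parameters correspond homeomorphically to assignments of squared lengths that are non-zero on $ab$ and the spokes. For them, $\mathcal F_\theta$ is equivalent to $F_0=\dots=F_5=0$.

The $18$ points of $\{0,-1\}^6$ without two cyclically adjacent entries $-1$ solve $\mathcal F_\theta$ for every $\theta$. We call them \emph{trivial}. Each has a zero coordinate, so none of them is a framework.
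\end{definition}

\subsection{A degenerate limit}
Let $\theta^*$ be given by $\epsilon_2=\epsilon_5=\delta'=0$ and
\[
(c_0,c_1,c_3,c_4)=(1,1,-16,-16),\qquad
(\mu_0,\dots,\mu_5)=(\tfrac32,-5,16,24,16,-5).
\]
Rename $(t_0,\dots,t_5)$ as $(x_1,x_2,z_2,y_2,y_1,z_1)$. Then $\mathcal F_{\theta^*}$ becomes, with $j=1,2$,
\begin{gather}
x_1(x_1+1)+x_2(x_2+1)=\tfrac32x_1x_2,\label{eq:x}\\
y_1(y_1+1)+y_2(y_2+1)=-\tfrac32y_1y_2,\label{eq:y}\\
z_j\in\{0,-1\},\qquad
\begin{cases}
x_j(x_j+1)=-16y_j(y_j+1)&\text{if }z_j=0,\\
x_j(4-x_j)=16y_j^2&\text{if }z_j=-1.
\end{cases}\label{eq:link}
\end{gather}
Let $O$ be the origin, and let $T$ be the trivial point with $z_1=z_2=-1$.

\begin{lemma}\label{lem:limit}
Every real solution of $\mathcal F_{\theta^*}$ is trivial. All of them except $O$ and $T$ are non-singular. At each of $O$ and $T$, five of the equations have independent differentials, and the sixth vanishes to order exactly two on the curve that they define.
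\end{lemma}

\begin{proof}
The roots $z_j=0,-1$ are simple, so we may fix $z$. The quadratic form $x_1^2-\frac32x_1x_2+x_2^2$ is positive definite. Hence the only solution of \eqref{eq:x} with $x_1,x_2\ge0$ is $x=0$.

\emph{Case $z=(0,0)$.} Adding the two equations \eqref{eq:link} gives $x_1x_2=16y_1y_2$. Call this number $\Pi$. If $\Pi=0$, then \eqref{eq:x} and \eqref{eq:y} show that the solution is trivial.

Suppose $\Pi\neq0$, and put $S=x_1+x_2$ and $R=y_1+y_2$. Multiplying the two equations \eqref{eq:link} and dividing by $\Pi$ gives $(x_1+1)(x_2+1)=16(y_1+1)(y_2+1)$, that is, $S+1=16(R+1)$. Equations \eqref{eq:x} and \eqref{eq:y} read
\[
S(S+1)=\tfrac72\Pi,\qquad 16R(R+1)=\tfrac12\Pi .
\]
Thus $S=7R$, and so $R=-5/3$, $S=-35/3$ and $\Pi=320/9$. Then $(x_1-x_2)^2=S^2-4\Pi=-55/9$, which is impossible.

Near a trivial solution, the functions $X_j=x_j(x_j+1)=-16y_j(y_j+1)$ are coordinates on the surface \eqref{eq:link}. The other two equations are
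\[
X_1+X_2=\tfrac32x_1x_2,\qquad X_1+X_2=24y_1y_2 .
\]
The first curve has slope $dX_2/dX_1=-1,-\frac52,-\frac25$ at $x=(0,0),(0,-1),(-1,0)$ respectively. The second has slope $-1,\frac12,2$ at the same values of $y$. So the curves are transverse except at $O$. At $O$, parametrize the first curve by $X_1=\tau$. Along it,
\[
X_1+X_2-24y_1y_2=\left(-\tfrac32+\tfrac3{32}\right)\tau^2+O(\tau^3).
\]

\emph{Case $z=(-1,-1)$.} Here \eqref{eq:link} gives $x_1,x_2\ge0$, so $x=y=0$ and the solution is $T$. Parametrize the curve \eqref{eq:y}, \eqref{eq:link} by $y_2=\tau$. Then $y_1=-\tau+O(\tau^2)$ and $x_j=4\tau^2+O(\tau^3)$. The two sides of \eqref{eq:x} differ by $8\tau^2+O(\tau^3)$.

\emph{Case $z=(-1,0)$.} Here $x_1\ge0$. If $x_1=0$, then $y_1=0$ and $x_2,y_2\in\{0,-1\}$, so the solution is trivial. The linearized equations give in turn $dx_1=0$, $dx_2=0$, $dy_2=0$ and $(1+\frac32y_2)\,dy_1=0$. So it is non-singular.

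Suppose $x_1>0$. Then $x_2<0$, and the equations give four expressions for one number:
\[
N:=x_1(1+x_1-\tfrac32x_2)=-x_2(x_2+1)=16y_2(y_2+1)=-16y_1(y_1+1+\tfrac32y_2).
\]
The first two show that $0<x_1<N\le\frac14$ and $-1<x_2<0$. Hence $N<\frac{11}4x_1$. The third shows that $y_2>0$ or $y_2<-1$, so $|1+\frac32y_2|>\frac12$. From $16y_1^2=x_1(4-x_1)$ we get $\frac{15}4x_1<16y_1^2<1$, and so $|y_1|<\frac14$. The fourth expression now gives
\[
N>4|y_1|>16y_1^2>\tfrac{15}4x_1,
\]
a contradiction. The case $z=(0,-1)$ is symmetric.
\end{proof}

\subsection{Perturbation}

\begin{lemma}\label{lem:atmost}
For proper $\theta$ near $\theta^*$, there is at most one congruence class of frameworks with the corresponding edge lengths.
\end{lemma}

\begin{proof}
We first obtain a bound on $t$ that is uniform in $\theta$. The isometry $(x,y)\mapsto(y/\delta,\delta x)$ fixes $a$ and $b$, and replaces $t_i$ by $1/(\delta c_it_i)$. So every congruence class has a pinned representative with $|\delta c_0c_1t_0t_1|\le\sqrt{c_0c_1}$. For this representative, $F_0$ is a uniformly positive definite quadratic form in $(t_0,t_1)$ plus $O(1+|t_0|+|t_1|)$. Thus $t_0$ and $t_1$ are bounded.

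Next, $\epsilon_2F_1$ is a quadratic in $t_2$ with bounded coefficients and leading coefficient near $1$. This bounds $t_2$. Then $F_1-F_2$ is a quadratic in $t_3$ with bounded coefficients and leading coefficient near $16$. This bounds $t_3$. The same argument bounds $t_5$ and $t_4$.

It remains to show that $\mathcal F_\theta$ has at most one non-trivial solution in a fixed closed ball. By Lemma~\ref{lem:limit} and compactness, each such solution is close to a trivial point. Near a non-singular trivial point there is no other solution, by the implicit function theorem. Near $O$ or $T$, five equations define a curve depending smoothly on $\theta$. The sixth has non-zero second derivative along it, and so has at most two zeros, counted with multiplicity.

For every $\theta$, the combination $F_0-F_3-(F_1-F_2)-(F_5-F_4)$ has no linear term. So $O$ is always a double zero, and there is no other solution near it. Near $T$ there is at most one solution besides $T$.
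\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Change $\theta^*$ by replacing $\mu_2$ with $16+\epsilon$. Near $T$, the only effect is that \eqref{eq:link} for $j=2$ becomes $x_2(4-x_2)=16y_2^2-\epsilon y_2$. On the curve parametrized by $y_2=\tau$, equation \eqref{eq:x} becomes $h_\epsilon(\tau)=0$, where
\[
h_\epsilon(0)=0,\qquad h_\epsilon'(0)=-\epsilon/4,\qquad h_0''(0)=16 .
\]
For small $\epsilon\ne0$ there is therefore a small simple zero $\tau\neq0$. At this zero $y_2\ne0$. Then $y_1\ne0$ by \eqref{eq:y}, $x_1\neq0$ by \eqref{eq:link}, and $x_2\ne0$ by \eqref{eq:x}.

We have found a non-singular solution with no zero coordinate. It persists for all nearby parameters, which include an open set of proper ones. With Lemma~\ref{lem:atmost}, this gives a non-empty open set of edge lengths, each realized by exactly one congruence class. Its preimage is a non-empty open set of globally rigid frameworks.

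On the other hand, the graph has $13<2\cdot8-2$ edges. By parts (3) and (1) of Theorem~\ref{thm:known}, it is not GGR in $\EE^{1,1}$. So it is mixed.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}

We treat frameworks of $K_{5,5}$ in dimension three and vector frameworks in dimension four with a single system of equations. Suitable edge lengths will have exactly two real realizations, whose signatures we can choose independently. Coning then gives the higher dimensions.

\subsection{The equations}
Denote the positions of the vertices by $P_0,\dots,P_4$ and $Q_0,\dots,Q_4$. For a symmetric matrix $X$ we write $X[p]=p^tXp$.

\begin{definition}
A \emph{datum} $\theta$ consists of numbers $\eta,\gamma,\alpha_i,\beta_i$ and vectors $p_i,q_i\in\RR^3$, for $1\le i\le4$. We require that $p_1,p_2,p_3$ and $q_1,q_2,q_3$ are bases, and that $\kappa:=1+\eta\gamma>0$. Set $p_0=q_0=0$ and $\alpha_0=\beta_0=0$.

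If $\eta=0$, a \emph{realization} of $\theta$ is a framework in a three-dimensional pseudo-Euclidean space, of any signature, with
\[
|P_i-Q_j|^2=2\gamma+\alpha_i+\beta_j-2p_i\cdot q_j\qquad(0\le i,j\le4).
\]
If $\eta\ne0$, it is a vector framework in a four-dimensional one with
\[
\langle P_i,Q_j\rangle=1/\eta+p_i\cdot q_j,\qquad
|P_i|^2=\kappa/\eta+\alpha_i,\qquad |Q_j|^2=\kappa/\eta+\beta_j .
\]
\end{definition}

The edge lengths determine each side of the graph up to an affine map (a linear map if $\eta\neq0$). This observation is standard in metric unfolding~\cite{Sch}, and it leads to the following description.

\begin{lemma}\label{lem:system}
Congruence classes of realizations of $\theta$ correspond bijectively to real solutions $(X,Y,m,n)$, with $X,Y$ symmetric $3\times3$ matrices and $m,n\in\RR^3$, of
\begin{gather}
XY+\eta\,mn^t=I,\qquad Xn=-\kappa m,\qquad Ym=-\kappa n,\qquad m\cdot n=-\gamma(1+\kappa),\label{eq:S1}\\
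X[p_i]+2m\cdot p_i=\alpha_i,\qquad Y[q_i]+2n\cdot q_i=\beta_i\qquad(1\le i\le4).\label{eq:S2}
\end{gather}
In any solution, $X$ and $Y$ are invertible and have the same signature. The realization has this signature if $\eta=0$, and has one more square, with the sign of $\eta$, if $\eta\ne0$.
\end{lemma}

\begin{proof}
Let $J$ be the matrix of the ambient form.

Suppose $\eta=0$. A realization has $\langle P_i-P_0,Q_j-Q_0\rangle=p_i\cdot q_j$, a matrix of rank three. So $P_i-P_0=Ap_i$ and $Q_j-Q_0=Bq_j$ for invertible $A,B$ with $A^tJB=I$. Put $X=A^tJA$ and $Y=B^tJB=X^{-1}$. Define $n$ by $Q_0-P_0=An$, and let $m=-Xn$. The lengths of the edges at $P_0$ and $Q_0$ give the remaining equations. Conversely, a solution gives the realization $P_i=p_i-n$, $Q_j=Yq_j$ in $\RR^3$ with the form $X$.

Suppose $\eta\ne0$, and let $\Pi=\operatorname{diag}(1/\eta,1,1,1)$. The matrix $\langle P_i,Q_j\rangle$ has rank four. So $P_i=A(1,p_i)$ and $Q_j=B(1,q_j)$ for invertible $A,B$ with $A^tJB=\Pi$. Write
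\[
\mathbf X=A^tJA=\begin{pmatrix}\kappa/\eta&m^t\\ m&X\end{pmatrix},\qquad
\mathbf Y=B^tJB=\begin{pmatrix}\kappa/\eta&n^t\\ n&Y\end{pmatrix}.
\]
Then $\mathbf X\Pi^{-1}\mathbf Y=\Pi$, whose four blocks are \eqref{eq:S1}. The squared lengths of the vectors give \eqref{eq:S2}. Conversely, a solution gives a realization with $J=\mathbf X$, $A=I$ and $B=\mathbf X^{-1}\Pi$. The matrices $X$ and $Y$ represent the form on $Q_0^\perp$ and $P_0^\perp$. Since $|P_0|^2=|Q_0|^2=\kappa/\eta$, the claims about signature follow.

In both cases, the solution and the full matrix of squared distances determine each other.
\end{proof}

\begin{lemma}\label{lem:open}
Every framework close to a realization of a datum with $\eta=0$ realizes a nearby datum with $\eta=0$. Every vector framework close to a realization of a datum with $\eta\ne0$ realizes a nearby datum, after its vectors are rescaled.
\end{lemma}

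\begin{proof}
In the first case, consider the matrix $\langle P_i-P_0,Q_j-Q_0\rangle$. In the second, rescale $Q_0$ so that $|Q_0|^2=|P_0|^2$, and set $1/\eta=\langle P_0,Q_0\rangle$. Rescale the other vectors so that $\langle P_i,Q_0\rangle=\langle P_0,Q_j\rangle=1/\eta$, and consider the Schur complement $\langle P_i,Q_j\rangle-1/\eta$.

In either case we have a $4\times4$ matrix of rank three. Keeping $p_1,p_2,p_3$ fixed, it factors as $p_i\cdot q_j$, with factors that vary continuously. The numbers $\gamma,\alpha_i,\beta_j$ are then read off from the remaining lengths.
\end{proof}

\subsection{A degenerate limit}
Let $e_0=0$, and let $e_1,\dots,e_4$ be the vectors $(\pm1,\pm1,\pm1)$ with an even number of minus signs. Then $\sum e_i=0$ and $\sum e_ie_i^t=4I$. Choose $b\in\RR^3$ outside the ten planes through three of $e_0,\dots,e_4$. Let $\theta^*$ be the datum
\[
\eta=\gamma=0,\qquad p_i=q_i=e_i,\qquad \alpha_i=\beta_i=2b\cdot e_i .
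\]

The five vectors $e_i-b$ define points of the projective plane, no three collinear. They lie on a unique conic, which is non-singular. So up to scale there is a unique non-zero symmetric $C$ with
\begin{equation}\label{eq:C}
C[b]=0,\qquad C[e_i]-2e_i^tCb=0\quad(1\le i\le4).
\end{equation}
We scale $C$ to have signature $(2,1)$. Summing \eqref{eq:C} over $i$ gives $\tr C=0$. Every invertible real symmetric $3\times3$ matrix $M$ with $\tr M=0$ satisfies
\begin{equation}\label{eq:trace}
\tr M^{-1}=-\frac{\tr(M^2)}{2\det M}\neq0 .
\end{equation}
In particular, $\tr C^{-1}>0$.

\begin{lemma}\label{lem:two}
Choose two signatures, each equal to $(2,1)$ or $(1,2)$. There is an open set of data, meeting $\{\eta=0\}$, on which \eqref{eq:S1}--\eqref{eq:S2} has exactly two real solutions, and their matrices $X$ have the chosen signatures.
\end{lemma}

\begin{proof}
\emph{Step 1: two branches.} For invertible $X$, equations \eqref{eq:S1} are equivalent to
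\[
m=-Xn/\kappa,\qquad Y=X^{-1}+(\eta/\kappa)\,nn^t,\qquad X[n]=\gamma\kappa(1+\kappa).
\]
Write $X=Z/t$, with $Z$ in the affine hyperplane $\tr(ZC)=\tr(C^2)$. We obtain nine equations in the nine unknowns $(Z,n,t)$:
\begin{gather}
Z[n]=t\gamma\kappa(1+\kappa),\qquad Z[p_i]-(2/\kappa)\,p_i^tZn=t\alpha_i,\label{eq:A1}\\
t\,Z^{-1}[q_i]+(\eta/\kappa)(n\cdot q_i)^2+2n\cdot q_i=\beta_i.\label{eq:A2}
\end{gather}
At $\theta^*$ they have the solution $(C,b,0)$. We check that it is non-singular. The linearization of \eqref{eq:A2} is $\dot t\,C^{-1}[e_i]+2\dot n\cdot e_i=0$. Summing over $i$ gives $\dot t=0$, and then $\dot n=0$. The linearization of \eqref{eq:A1} now says that $\dot Z$ satisfies \eqref{eq:C}. So $\dot Z$ is a multiple of $C$, and the normalization forces $\dot Z=0$.

Thus for $\theta$ near $\theta^*$ there is a unique solution $(Z,n,t)$ near $(C,b,0)$, and it depends continuously on $\theta$. If $t\neq0$, it gives a solution of the original system with $X$ large and $Y$ small. Its signature is $(2,1)$ if $t>0$, and $(1,2)$ if $t<0$.

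The original system and $\theta^*$ are symmetric under exchanging $(X,m,p,\alpha)$ with $(Y,n,q,\beta)$. This gives a second branch $Y=Z'/t'$, on which $Y$ is large and $X$ is small.

\emph{Step 2: no other solutions.} Take any sequence of data tending to $\theta^*$, with a real solution for each. We show that a subsequence lies on one of the two branches. Let $\|\cdot\|$ be a norm.

Equations \eqref{eq:S2} give $\|m\|=O(1+\|X\|)$. Summing them over $i$ then gives $\tr X=o(1+\|X\|)$. The same estimates hold for $n$ and $Y$. Passing to a subsequence, suppose that
\[
\frac{X}{1+\|X\|}\to X_0,\qquad \frac{Y}{1+\|Y\|}\to Y_0,\qquad
\frac1{(1+\|X\|)(1+\|Y\|)}\to\nu .
\]
Then $X_0$ and $Y_0$ are traceless. Since $\eta\to0$, the first equation of \eqref{eq:S1} gives $X_0Y_0=\nu I$. By \eqref{eq:trace}, this forces $\nu=0$.

By symmetry, we may assume that $\|X\|\to\infty$, so that $X_0\neq0$. A non-zero traceless real symmetric matrix has rank at least two. Hence $X_0$ has rank at least two, $Y_0$ has rank at most one, and so $Y_0=0$. Thus $Y\to0$, and \eqref{eq:S2} gives $n\to b$.

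Now divide the equations $X[n]=\gamma\kappa(1+\kappa)$ and $X[p_i]-(2/\kappa)p_i^tXn=\alpha_i$ by $1+\|X\|$. In the limit, $X_0$ satisfies \eqref{eq:C}, so it is a non-zero multiple of $C$. Therefore $X=Z/t$ with $(Z,n,t)\to(C,b,0)$, and the solutions eventually lie on the first branch.

\emph{Step 3: the signs.} Modify $\theta^*$ by adding a small $\epsilon\ne0$ to every $\beta_i$, and a small $\epsilon'\neq0$ to every $\alpha_i$. Summing \eqref{eq:A2} gives $t\tr Z^{-1}=\epsilon$, so $t$ has the sign of $\epsilon$. Likewise $t'$ has the sign of $\epsilon'$. These signs can be chosen freely, and they persist on a neighborhood of the modified datum.
\end{proof}

\subsection{Coning}

\begin{lemma}\label{lem:cone}
Let $W=W_0\oplus W_1$ be an orthogonal splitting of a pseudo-Euclidean space, with $\dim W_0=l$. Let $\rho$ be a vector framework of $\Gamma*K_l$ in $W$ whose $l$ new vectors are a basis of $W_0$. Let $\bar\rho$ be the projection of its other vectors to $W_1$. Then $\rho$ is globally rigid in $W$ iff $\bar\rho$ is globally rigid as a vector framework of $\Gamma$ in $W_1$.
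\end{lemma}

\begin{proof}
By Witt's theorem, any vector framework $\sigma$ equivalent to $\rho$ can be moved by an isometry to have the same new vectors. The edges at the new vertices then force the $W_0$ components of all vectors to agree. Among vector frameworks with these $W_0$ components and these new vectors, $\sigma$ is equivalent (or congruent) to $\rho$ iff $\bar\sigma$ is equivalent (or congruent) to $\bar\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Apply Lemma~\ref{lem:two} with two different signatures. By Lemma~\ref{lem:system}, each realization is then globally rigid in its own space. If we choose equal signatures instead, each realization is globally flexible.

By Lemma~\ref{lem:open}, we obtain non-empty open sets of each kind in the following settings:
\begin{itemize}
\item frameworks of $K_{5,5}$ in $\EE^{2,1}$ and $\EE^{1,2}$, taking $\eta=0$;
\item vector frameworks with positive squared lengths in $\EE^{3,1}$ and $\EE^{2,2}$, taking $\eta>0$ small;
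\item vector frameworks in $\EE^{1,3}$, taking $\eta<0$ small.
\end{itemize}
With Remark~\ref{rem:scale}, the first two settle $d=3$.

Let $d\ge4$, and choose a four-dimensional non-degenerate indefinite subspace $W_1$ of $\EE^{r,s}$. Let $W_0$ be its orthogonal complement. By Lemma~\ref{lem:cone}, the examples in $W_1$ lift to globally rigid and globally flexible vector frameworks of $K_{5,5}*K_{d-4}$. These properties hold on neighborhoods of the lifts. Indeed, a nearby vector framework can be moved by an isometry near the identity so that its new vectors again span $W_0$. Restoring the vertex at the origin and allowing translations, we conclude that $K_{5,5}*K_{d-3}$ is mixed in $\EE^{r,s}$.

For $\Sigma^{r,s}$, take the complement $W_0$ of $W_1$ in $\EE^{r+1,s}$ instead. It has dimension $d-3$ and contains a vector $w$ with $|w|^2>0$. So it has a basis of such vectors, which we use as the new vectors. Lift the other vectors by adding a large multiple of $w$. All squared lengths are now positive, and Remark~\ref{rem:scale} completes the proof.
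\end{proof}

\section{Proof of Theorem~\ref{thm:even}}

We follow the strategy of Gortler, Healy and Thurston~\cite{GHT}: restrict to the common kernel of the stresses, and compute a degree modulo two. In hyperbolic space the measurement map is proper over a convex set, which is enough. In the de Sitter plane we use a separate parity argument for the complex count.

\begin{definition}
Let $\GG$ be the variety of complex symmetric $v\times v$ matrices of rank at most $d+1$. Let $\pi$ be the linear map that records the diagonal entries and the entries at the edges of $\Gamma$.

Fix a generic vector framework in $\EE^{r+1,s}$ with positive squared lengths. Let $P$ be its $v\times(d+1)$ matrix of coordinates, and let $M=PJP^t$ be its Gram matrix. This is a generic point of $\GG$.
\end{definition}

Until the final proof, we assume that $v\ge d+2$, that $\pi$ is generically finite on $\GG$, of degree $c$, and that $\Gamma$ is not GGR in $\EE^d$. By parts (1) and (2) of Theorem~\ref{thm:known}, we have $c>1$.

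The graph $\Gamma$ is $d$-connected. Otherwise some set of fewer than $d$ vertices would separate it. Rotating one side about their span would then change the Gram matrix continuously within a fiber of $\pi$.

\subsection{The stress kernel}

\begin{definition}
A \emph{stress} of $N\in\GG$ is a symmetric matrix $\Omega$, supported on the diagonal and the edges, with $\Omega N=0$. Let $K\subseteq\CC^v$ be the common kernel of the stresses of $M$. It is defined over $\RR$ and contains the columns of $P$. Let $\mathcal S_K$ be the space of symmetric matrices with columns in $K$, and put
\[
\GG_K=\GG\cap\mathcal S_K,\qquad L=\pi(\mathcal S_K).
\]
\end{definition}

The linear functionals on the target of $\pi$ have the form $N\mapsto\tr(\Omega N)$, with $\Omega$ symmetric and supported on the diagonal and the edges. At a matrix $N$ of rank $d+1$, such a functional annihilates $\pi(T_N\GG)$ iff $\Omega$ is a stress of $N$.

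The next two lemmas are versions, valid in any signature, of arguments of Connelly~\cite{Con05} and of~\cite{GHT}. We include the proofs.

\begin{lemma}\label{lem:fiber}
The fiber of $\pi|_\GG$ through $M$ consists of $c$ matrices. Each such $N$ has rank $d+1$ and lies in $\GG_K$, and $\pi$ is injective on $T_N\GG$. Moreover, $\dim K\ge d+2$.
\end{lemma}

\begin{proof}
The point $\pi(M)$ has transcendence degree $\dim\GG$, so every $N$ in the fiber is generic in $\GG$. Hence $N$ has rank $d+1$, and $\pi$ maps $T_N\GG$ isomorphically onto the tangent space of $\overline{\pi(\GG)}$ at $\pi(M)$. So $N$ and $M$ have the same stresses, and $N\in\GG_K$.

If $\dim K=d+1$, then $\GG_K=\mathcal S_K\subseteq T_M\GG$. Then $\pi$ is injective on $\GG_K$, contradicting $c>1$.
\end{proof}

\begin{lemma}\label{lem:linear}
We have $\dim L=\dim\GG_K$. The map $\pi:\GG_K\to L$ is dominant of degree $c$, and $\pi(M)$ is a regular value.
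\end{lemma}

\begin{proof}
We first show that $\pi(T_M\GG_K)=L$. Let $W$ be a functional as above that annihilates $\pi(T_M\GG_K)$. This means that $\xi^tWP=0$ for all $\xi\in K$. If the $\Omega_a$ are a basis for the stresses of $M$, then $K^\perp=\sum_a\operatorname{im}\Omega_a$. So $WP=\sum_a\Omega_aD_a$ for some matrices $D_a$.

Since $P$ is generic, the stress space and its common kernel have constant dimension near $P$, and so vary smoothly. Extend $\Omega_a$ to a family of stresses of the configurations $P+tD_a$, and let $\dot\Omega_a$ be its derivative at $t=0$. Then $\dot\Omega_aP+\Omega_aD_a=0$. It follows that $W+\sum_a\dot\Omega_a$ is a stress of $M$.

Given $\xi,\zeta\in K$, extend $\xi$ to a family in the common kernels along $P+tD_a$. Differentiating gives $\dot\Omega_a\xi+\Omega_a\dot\xi=0$, and so $\zeta^t\dot\Omega_a\xi=0$. Therefore $\zeta^tW\xi=0$. Thus $W$ annihilates $L$, as required.

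By Lemma~\ref{lem:fiber}, the dimensions now agree, and $\pi(M)$ is a regular value with $c$ preimages. So the degree is at least $c$. It is at most $c$, because the fibers of $\pi|_\GG$ have exactly $c$ points over a Zariski neighborhood of $\pi(M)$ in $\overline{\pi(\GG)}$.
\end{proof}

Let $\GG_K'$ consist of the matrices in $\GG_K$ of rank at most $d$. Its codimension in $\GG_K$ is $\dim K-d$. Hence
\begin{equation}\label{eq:codim}
\dim\GG_K'\le\dim L-2 .
\end{equation}

\subsection{Definite metrics}

\begin{lemma}\label{lem:degree}
The fiber through $M$ contains an even number of real matrices of signature $(d+1,0)$, and an even number of signature $(1,d)$.
\end{lemma}

\begin{proof}
Let $L^+$ be the set of real points of $L$ with positive diagonal entries. It is convex and open in the real part of $L$, and it contains $\pi(M)$. Let $\mathcal H$ be the closed set of real matrices in $\GG_K$ that are positive semidefinite (first case), or have at most one positive eigenvalue (second case).

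The map $\pi|_{\mathcal H}$ is proper over $L^+$. In the first case this follows from $N_{ij}^2\le N_{ii}N_{jj}$. In the second case, a matrix $N\in\mathcal H$ over $L^+$ is the Gram matrix of non-zero multiples of points $x_i\in\HH^d$, and
\[
|N_{ij}|=\sqrt{N_{ii}N_{jj}}\,\cosh\operatorname{dist}(x_i,x_j).
\]
Since $\Gamma$ is connected, the triangle inequality bounds all of these distances in terms of those on the edges.

Remove from $L^+$ the image of $\mathcal H\cap\GG'_K$. This is a relatively closed semi-algebraic set, of codimension at least two by \eqref{eq:codim}. What remains is a connected open set containing $\pi(M)$. Its preimage in $\mathcal H$ is a manifold of the same dimension, consisting of matrices of the stated signature. So the map has a degree modulo two, and it suffices to find an open subset of $L^+$ with no preimage.

Let $\xi,\zeta$ be the first two columns of $P$, and put $N=\xi\xi^t+\epsilon\zeta\zeta^t\in\mathcal S_K$. For small $\epsilon$ we have $\pi(N)\in L^+$. On any edge $ij$,
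\[
N_{ii}N_{jj}-N_{ij}^2=\epsilon(\xi_i\zeta_j-\xi_j\zeta_i)^2 ,
\]
which has the sign of $\epsilon$. For matrices in $\mathcal H$ over $L^+$, the left side is non-negative in the first case and non-positive in the second. So for the appropriate sign of $\epsilon$, a neighborhood of $\pi(N)$ has no preimage.
\end{proof}

\subsection{The de Sitter plane}

\begin{lemma}\label{lem:parity}
If $d=2$, then $c$ is even.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}, the function field $F'=\CC(\GG_K)$ has degree $c$ over $F=\CC(L)$. Let $N$ be the matrix of coordinate functions on $\GG_K$. It is symmetric of rank three over $F'$. Fix a non-zero principal $3\times3$ minor $D$. Every principal $3\times 3$ minor is $D$ times a square, and the square of any $3\times3$ minor is a product of two principal ones.

The norm of $D$ from $F'$ to $F$ is the product of $D$ over a general fiber, so it is homogeneous of degree $3c$. Suppose $c$ is odd. Then some irreducible polynomial $g$ on $L$ occurs in this norm with odd exponent. So $w(D)$ is odd for some discrete valuation $w$ of $F'$ lying over $g$. Consequently, every non-zero principal $3\times3$ minor has odd valuation.

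We claim that $w(N_{il})\ge0$ for all $i,l$. This holds on the diagonal and the edges, whose entries are linear forms on $L$. The diagonal entries are pairwise linearly independent, because the rows of $P$ are. So at most one of them is a multiple of $g$. Thus $w(N_{jj})=0$ for all vertices $j$ with at most one exception.

Let $i,j,l$ be distinct, with $w(N_{jj})=0$ and $w(N_{ij}),w(N_{jl})\ge0$. The principal minor $D_{ijl}$ on these vertices satisfies
\[
N_{jj}D_{ijl}=(N_{ii}N_{jj}-N_{ij}^2)(N_{ll}N_{jj}-N_{jl}^2)-(N_{il}N_{jj}-N_{ij}N_{jl})^2 .
\]
If $w(N_{il})<0$, the right side has the even valuation $2w(N_{il})$, which is impossible. So $w(N_{il})\geq0$. Since $\Gamma$ is $2$-connected, any two vertices are joined by a path whose interior avoids the exceptional vertex. Induction along this path proves the claim.

Each non-zero principal $3\times3$ minor now has a valuation that is odd and non-negative, hence positive. So the reduction of $N$ to the residue field of $w$ has rank at most two, and satisfies the equations of $\GG_K'$. Any polynomial on $L$ vanishing on $\pi(\GG'_K)$ therefore has positive valuation, and is divisible by $g$. Thus the closure of $\pi(\GG'_K)$ contains the hypersurface $g=0$. This contradicts \eqref{eq:codim}.
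\end{proof}

\begin{remark}
The degree $c$ is the spherical realization number $c_d^*(\Gamma)$ of Dewar and Grasegger~\cite{DG}. So for a rigid graph, $c_2^*(\Gamma)$ is always one or even. This contrasts with the odd planar realization numbers of~\cite{JO,DNS}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $\Gamma$ is GGR in $\EE^d$, then $\Gamma*K_1$ is GGR in $\EE^{r+1,s}$ by Theorem~\ref{thm:known}. By Remark~\ref{rem:scale}, $\Gamma$ is GGR in $\Sigma^{r,s}$, and in $\HH^d$ when $r=0$.

Suppose that $\Gamma$ is not GGR in $\EE^d$, and let $M$ be the Gram matrix of a rescaled generic framework in $\Sigma^{r,s}$. If $\pi$ is not generically finite on $\GG$, the constant rank theorem gives a curve of real matrices through $M$ in its fiber. Near $M$ they have the same signature as $M$, so there are infinitely many equivalent classes. This includes the case $v\le d+1$, since $\GG$ then consists of all symmetric matrices and $\Gamma$ is not complete.

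Otherwise our standing assumptions hold. The equivalent classes correspond to the real matrices of signature $(r+1,s)$ in the fiber through $M$. For $\Sigma^{d,0}$ and $\Sigma^{0,d}$, their number is even by Lemma~\ref{lem:degree}.

For $\Sigma^{1,1}$, the whole fiber has even size by Lemma~\ref{lem:parity}, and its non-real matrices come in conjugate pairs. Its real matrices have positive diagonal, so their signature is $(3,0)$, $(2,1)$ or $(1,2)$. The first and last types occur an even number of times by Lemma~\ref{lem:degree}. Hence so does $(2,1)$.

Finally, consider $\HH^d$. If $\Gamma$ is disconnected, moving one component gives infinitely many classes. Suppose it is connected. Two points of $\Sigma^{0,d}$ lie on the same sheet iff their inner product is positive. So any framework in $\Sigma^{0,d}$ equivalent to one in $\HH^d$ lies on a single sheet, and is congruent to a framework in $\HH^d$. The counts in the two spaces therefore agree.

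In every case the count is non-zero and is even or infinite, so $\Gamma$ is GGF.
\end{proof}

\section{Algebraic and Topological Background}\label{sec:alg}

The following facts are standard.

\emph{Determinantal varieties.} For $n\le k$, the complex symmetric $k\times k$ matrices of rank at most $n$ form an irreducible variety of dimension $kn-\binom n2$. It is smooth at a matrix $PJP^t$ of rank $n$, with tangent space $\{\dot PJP^t+PJ\dot P^t\}$. Its real points of rank $n$ form a real manifold of the same dimension, on which the signature is locally constant.

\emph{Generic points.} A point of an irreducible complex variety defined over $\QQ$ is generic if its transcendence degree equals the dimension. It then lies in every non-empty Zariski open set defined over $\QQ$. A dominant map defined over $\QQ$ takes generic points to generic points, and its differential is surjective there. If the dimensions are equal, the fibers over a non-empty Zariski open set defined over $\QQ$ all have the same size, namely the degree of the extension of function fields.

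\emph{Degree modulo two.} For a proper smooth map between manifolds of equal dimension, with connected target, the number of preimages of a regular value has constant parity. Removing a relatively closed semi-algebraic set of codimension at least two from a connected open subset of $\RR^n$ leaves it connected. See~\cite{GHT} for the use of these facts in rigidity.

\emph{Norms.} Let $F'/F$ be a finite separable extension, and let $w_0$ be a discrete valuation of $F$. For non-zero $D\in F'$,
\[
w_0(\operatorname{Norm}_{F'/F}D)=\sum_w f_w\,w(D).
\]
Here $w$ runs over the normalized discrete valuations of $F'$ lying over $w_0$, and the positive integers $f_w$ are the residue degrees~\cite[Chapter I]{Serre}.

\end{document}
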